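\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vdim}{vdim}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{df}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[proposition]{Remark}
\newtheorem{ex}[proposition]{Example}

\begin{document}

\title[A Congruence for Hodge Integrals]{A Congruence for Hodge Integrals and the Membrane Index of Calabi-Yau Fivefolds}
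\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On the moduli stack $\Mbar_{g,k}$ of stable curves, let $\psi_i$ be the cotangent line classes, let $\lambda_j$ be the Chern classes of the Hodge bundle, and put
$$
\Lambda^\vee_g(u)=u^g-\lambda_1u^{g-1}+\cdots+(-1)^g\lambda_g .
$$
Virtual localization \cite{GP} reduces the Gromov-Witten theory of a toric $n$-fold to the Hodge integrals
\begin{equation}\label{eqn:hodge}
H_g(u;z)=\int_{\Mbar_{g,k}}\frac{\Lambda_g^\vee(u_1)\cdots\Lambda^\vee_g(u_n)}{(1-z_1\psi_1)\cdots(1-z_k\psi_k)}.
\end{equation}
For $n=3$ and $u_1+u_2+u_3=0$, the relevant values are given by the Mari\~no-Vafa formula \cite{LLZ1}, the two-partition formula of Liu, Liu and Zhou \cite{LLZ2}, and the topological vertex \cite{LLLZ}. These formulas show that the denominators of the individual genera cancel once the genus parameter is exponentiated. Gopakumar-Vafa integrality for toric Calabi-Yau threefolds was proved in this way \cite{Pen,Kon}.

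M-theory suggests that this cancellation belongs to dimension five \cite{NO,BS}. Let $Z$ be a smooth quasi-projective fivefold with a volume form, and let $\bT=(\bC^*)^r$ act on $Z$ preserving the form. Let $\ep_1,\dots,\ep_r$ be the equivariant parameters, and put $q_i=e^{\ep_i}$. For a class $\beta\neq0$ such that the fixed loci $\Mbar_g(Z,\beta)^\bT$ are proper, localization defines
$$
F_\beta=\sum_{g\geq0}\int_{[\Mbar_g(Z,\beta)]^\vir_\bT}1 .
$$
The term of genus $g$ is homogeneous of degree $2g-2$ in the $\ep_i$. Schuler \cite[Conjecture A]{Sch} conjectures that
\begin{equation}\label{eqn:conj}
F_\beta=\sum_{k\mid\beta}\frac1k\,\Omega_{\beta/k}(q^k),\qquad
\Omega_\beta\in\bZ[\tfrac12]\Big[q_i^{\pm1/2},\frac1{1-q^{w/2}}\ (w\neq0)\Big].
\end{equation}
The function $\Omega_\beta$ is called the {\em membrane index}.

When $Z$ is the product of a compact Calabi-Yau threefold and $\bC^2$, (\ref{eqn:conj}) follows from the Gopakumar-Vafa conjecture, proved in \cite{IP,DIW}. Brini and Schuler treat certain actions on the resolved conifold times $\bC^2$ \cite{BS}. Schuler uses the topological vertex to prove (\ref{eqn:conj}) for suitable classes, when there are finitely many orbits of dimension at most one and every fixed point has two opposite weights \cite{Sch}. Giacchetto, Pandharipande and Schuler conjecture formulas for (\ref{eqn:hodge}) with $n=5$ and prove them in two limits \cite{GPS}. All of these results concern special targets or special weights.

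This paper establishes the first $p$-adic cancellation between different genera predicted by (\ref{eqn:conj}), for every fivefold and every torus action as above. Let $g_0$ be the least genus for which $\Mbar_g(Z,\beta)^\bT$ is not empty. Let $m(\beta)$ be the largest multiplicity of a component in a connected invariant effective cycle of class $\beta$. Thus $m(\beta)\leq\deg\beta$, and $m(\beta)=1$ if $\beta$ is irreducible.

\begin{Theorem}[integrality]\label{thm:int}
There is a product $\Delta=\prod_{i=1}^\ell(1-q^{w_i})$, with $w_i\neq0$, such that $\Delta F_\beta$ is a power series in $q_1-1,\dots,q_r-1$ of order at least $\ell+2g_0-2$, with the following property. For every prime $p\geq5$ with $p>m(\beta)$, all coefficients of total degree less than
$$
(\ell+2g_0-2)+2(p-1)
$$
are $p$-integral. If the spaces $\Mbar_g(Z,\beta)$ are proper, one can take $\Delta=1$.
\end{Theorem}

The product $\Delta$ does not depend on $p$. In the upper half of the stated range the separate genera have $p$ in their denominators in general, and the theorem says that these denominators cancel.

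Theorem \ref{thm:int} falls short of (\ref{eqn:conj}). The conjecture implies that for almost all $p$ there is no bound on the degree, and it also asserts rationality. I prove neither statement, and I do not treat the primes excluded above.

The cancellation comes from a congruence between virtual classes of different genera. Put
$$
h=\frac{p-1}2 ,
$$
and write $s_m(V)=m!\ch_m(V)$ for the $m$-th power sum of the Chern roots of $V$. For any family of Calabi-Yau fivefolds and any $g<g_0+h$, we show that
\begin{equation}\label{eqn:main}
p\int_{[\Mbar_{g+h}]^\vir}\theta\ \equiv\ \int_{[\Mbar_g]^\vir}\theta\cdot s_{p-1}(T^\vir)\pmod p ,
\end{equation}
where $\theta$ is any integral class that depends only on the image cycle (Theorem \ref{thm:cong}). This has the form of the congruence of Adams \cite{Ada} between the components of a Chern character. Here those components are virtual classes on different moduli spaces.

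The left side of (\ref{eqn:main}) is computed by a formula of von Staudt-Clausen type, valid for targets of any dimension (Theorem \ref{thm:polar}). It expresses the polar part at $p$ of a Gromov-Witten invariant of genus at most $g_0+p-2$ as a sum over the cyclic covers of $\bP^1$ of degree $p$ with three branch points. To state it for Hodge integrals, let
$$
\cA=\{a\in(\bF_p^\times)^3: a_1+a_2+a_3=0\},\qquad
\Phi_a=\Big\{b\in\bF_p^\times:\ \sum_{j}\Big\{\frac{ba_j}p\Big\}=1\Big\},
$$
where the inner braces denote fractional parts. Put
$$
\Lambda_a(u)=\prod_{b\in\Phi_a}(u+b),\qquad D_a=\Lambda_a(0).
$$
Then for $k\geq1$ and $p\geq5$,
\begin{equation}\label{eqn:hodgepolar}
pH_h(u;z)\equiv\frac16\sum_{a\in\cA}\frac{\Lambda_a(u_1)\cdots\Lambda_a(u_n)}{D_a}
\sum_{I_1\sqcup I_2\sqcup I_3=\{1,\dots,k\}}\prod_{j=1}^3a_j\Big(a_j+\sum_{i\in I_j}z_i\Big)^{|I_j|-2}.
\end{equation}
On the right one expands in $z$ and keeps the monomials allowed by dimension, namely those with $\deg_z-\deg_u=(3-n)h-3+k$.

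Denominators of integrals over $\Mbar_{g,k}$, and their relation to automorphisms of curves, are studied in \cite{IZ,LX,Hol}. Cyclic covers give congruences for Bernoulli numbers through orbifold Euler characteristics in \cite{Pat}. The main tool here is Kawasaki's formula on spaces of stable maps, as in quantum $K$-theory \cite{GT,Ton}. I use it to obtain an orbifold version of the classical fixed point formula modulo $p$ \cite{AS}. Gu\'er\'e \cite{Gue} has obtained congruences for $K$-theoretic invariants by localizing with respect to a finite group of symmetries of the target.

The dimension five enters at one point. A contracted cyclic cover can meet the rest of the curve in one, two or three points. For a Calabi-Yau fivefold, the terms of each contribution which involve the target are essentially sums of polynomials of degree $p-1$ over $\cA\subset\bF_p^2$. By the argument of Chevalley and Warning, such a sum depends only on the three lines $a_j=0$. What survives is, term by term, the Grothendieck-Riemann-Roch expression for $s_{p-1}(T^\vir)$.

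Section \ref{sec:statements} fixes notation and gives the precise statements. Section \ref{sec:sums} evaluates the sums over $\cA$ and deduces (\ref{eqn:main}) from the polar part formula (\ref{eqn:polar}). Section \ref{sec:RR} treats localization modulo $p$. Formula (\ref{eqn:polar}) is proved in Section \ref{sec:polar}, and Theorem \ref{thm:int} in Section \ref{sec:int}.

\section{The Congruences}\label{sec:statements}

\subsection{Integral classes}
We work over $\bC$. Throughout, $p\geq5$ is a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. For rational numbers, $x\equiv y$ means that $x,y\in\Zp$ and $x-y\in p\Zp$. The Bernoulli numbers are defined by $x/(e^x-1)=\sum B_mx^m/m!$.

An {\em integral class} on a stack is a polynomial with coefficients in $\Zp$ in Chern classes of vector bundles. Suppose that an automorphism $\si$ of order $p$ acts on the fibers of these bundles. Then each of them splits as $V=\bigoplus_{b\in\bF_p}V_b$, where $\si$ acts on $V_b$ by $\zeta^b$. For an integral class $\alpha$, given as such a polynomial, let $\alpha^\si$ be the result of replacing each Chern root $x$ of $V_b$ by $x+b$. Elements of $\bF_p$ are lifted to integers in such formulas. The lifts will not matter modulo $p$.

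\subsection{Families and constraints}\label{sec:families}
Let $B$ be a smooth projective variety. Let $X$ be a locally closed subvariety of the projectivization of a vector bundle on $B$, smooth over $B$ of relative dimension $n$. Write $T=T_{X/B}$, with Chern roots $t_1,\dots,t_n$. Fix a curve class $\beta$ in $H_2(X;\bZ)$, or in the homology of the fiber if $X$ is a bundle with structure group $\bT$.

Let $M_{g,k}$ be the moduli stack of $k$-pointed stable maps of genus $g$ and class $\beta$ to the fibers of $X$. If $\beta=0$ we require $k\geq1$. Let $T^\vir$ be its virtual tangent bundle relative to $B$. The Chow form of the cycle $f_*[C]$ defines a morphism from $M_{g,k}$ to a projective bundle $\cP\to B$ which does not depend on $g$ and $k$ \cite{KM}.

A {\em constraint} is a section of a vector bundle $\cE$ on $\cP$ whose zero loci
$$
Y_{g,k}\subset M_{g,k}
$$
are proper. If the $M_{g,k}$ are proper one may take $\cE=0$. We write $Y_g=Y_{g,0}$. Integrals over $Y_{g,k}$ are taken against $0_\cE^![M_{g,k}]^\vir$, and similarly for zero loci in other stacks over $\cP$.

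We say that $p$ is {\em good} if, for every map in every $Y_{g,k}$, all multiplicities of $f_*[C]$ are less than $p$. Every $p>\deg\beta$ is good. Let $g_0\geq0$ be an integer such that $Y_g$ is empty for $g<g_0$. If $\beta=0$, take $g_0=0$.

\subsection{Cyclic covers and admissible labels}
For $a\in\cA$, let $L_a$ be the smooth projective model of the curve
$$
v^p=x^{a_1}(x-1)^{a_2},
$$
with the automorphism $\si(x,v)=(x,\zeta v)$. It has genus $h$, and $\si$ has three fixed points $o_1,o_2,o_3$, lying over $x=0,1,\infty$. We consider stable maps with a contracted component whose normalization is $L_a$ and whose special points are among the $o_j$.

\begin{df}
An {\em admissible label} $\Gamma$ gives each of $o_1,o_2,o_3$ one of four roles. The point is {\em free}, or it is a specified {\em marked} point, or it is {\em attached} to the rest of the curve at a node, or it is {\em glued} to another $o_j$ to form a node.
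\end{df}

Let $J$ be the set of attached points. Let $M_\Gamma$ be the moduli stack of the rest of the curve. It parametrizes possibly disconnected stable maps of class $\beta$ which carry the remaining marked points and further points indexed by $J$, subject to three conditions:
\begin{itemize}
\item Every connected component contains a point of $J$.
\item The points of $J$ have a common image in $X$.
\item Attaching $L_a$ gives a curve of genus $g$.
\end{itemize}
Its virtual class is defined by pulling back along the diagonal. When $J$ is empty, $M_\Gamma=X$ if $\beta=0$ and the genus and marked points are accounted for, and $M_\Gamma$ is empty otherwise.

Let $Y_\Gamma\subset M_\Gamma$ be the zero locus of the constraint. On $M_\Gamma$ we have the pull-back of $T$ by the common evaluation map, and the cotangent line classes $\psi_j$ for $j\in J$. Define
$$
w_\Gamma(a)=\prod_{j\ \mathrm{free}}\frac1{a_j}\ \prod_{j\in J}\frac{a_j}{1-a_j\psi_j}\ \prod_{\{i,j\}\ \mathrm{glued}}\frac{a_ia_j}{a_i+a_j}\,c_n(T).
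$$
Attaching $L_a$ gives a morphism $M_\Gamma\to M_{g,k}$, and $\si$ acts on every bundle pulled back along it. We denote the resulting class $\alpha^\si$ by $\alpha_{\Gamma,a}$.

\subsection{The statements and the strategy}

\begin{Theorem}[polar part]\label{thm:polar}
Let $p$ be good and $g\leq g_0+p-2$. Let $\alpha$ be an integral class on $M_{g,k}$ of degree $\vdim Y_{g,k}$. If $g<g_0+h$, then $\int_{Y_{g,k}}\alpha\in\Zp$. In general, integrals of integral classes over each $Y_\Gamma$ lie in $\Zp$, and
\begin{equation}\label{eqn:polar}
p\int_{Y_{g,k}}\alpha\ \equiv\ \frac16\sum_{a\in\cA}\sum_\Gamma\int_{Y_\Gamma}\alpha_{\Gamma,a}\,\frac{\Lambda_a(t_1)\cdots\Lambda_a(t_n)}{D_a}\,w_\Gamma(a).
\end{equation}
\end{Theorem}

\begin{Theorem}[congruence between genera]\label{thm:cong}
Suppose that $n=5$, that $c_1(T)=0$ and that $\beta\neq0$. Let $p$ be good and $g<g_0+h$. For every integral class $\theta$ on $\cP$,
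$$
p\int_{Y_{g+h}}\theta\ \equiv\ \int_{Y_g}\theta\cdot s_{p-1}(T^\vir).
$$
\end{Theorem}

For example, take a smooth projective family of Calabi-Yau fivefolds over a surface, and an irreducible class $\beta$. Then five times the genus two invariant is congruent modulo $5$ to the genus zero integral of $s_4(T^\vir)$.

We first derive Theorem \ref{thm:cong} from Theorem \ref{thm:polar}. This step is a finite calculation over $\bF_p$. The geometry behind Theorem \ref{thm:polar} follows in Sections \ref{sec:RR} and \ref{sec:polar}.

\section{Sums over cyclic covers and the congruence between genera}\label{sec:sums}

In this section $n=5$ and $c_1(T)=0$. We compute in the graded ring $\Zp[c_2,\dots,c_5]$, with cotangent line variables adjoined, and write $s_m=s_m(T)$. The symbol $[\ \cdot\ ]_d$ denotes the part of degree $d$.

\subsection{Power sums}
Exactly one of $b$ and $-b$ lies in $\Phi_a$. By Wilson's theorem $D_a^2=\pm1$ in $\bF_p$, so $D_a^4=1$. Hence
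\begin{equation}\label{eqn:R}
\frac{\Lambda_a(t_1)\cdots\Lambda_a(t_5)}{D_a}\equiv R_a:=\prod_{i=1}^5\prod_{b\in\Phi_a}\Big(1+\frac{t_i}b\Big).
\end{equation}

For odd $m$ with $3\leq m\leq p$, define
$$
\varphi_m(a)=\frac{a_1^m+a_2^m+a_3^m}m,\qquad \eta_m=\frac{B_{p-m}\,s_m}m .
$$
Here $a_3=-a_1-a_2$, and $\varphi_m$ is regarded as a polynomial in $a_1,a_2$. Both expressions have coefficients in $\Zp$. For $m=p$ this holds because a $p$-th power sum is congruent to the $p$-th power of the first power sum, which is zero.

The polynomial $\varphi_m$ is divisible by $a_1a_2a_3$. Setting $a_1=1$ and $a_2=-1-a_3$, we find
\begin{equation}\label{eqn:slope}
(\varphi_m/a_3)(1,-1,0)=-1 .
\end{equation}
Sums involving $\eta_m$ always run over odd $m$ with $3\leq m\leq p$.

\begin{lemma}\label{lem:R}
In degrees at most $p$, we have
$$
R_a\equiv1-\frac12s_{p-1}+G(a),\qquad G(a)=\sum_m\eta_m\varphi_m(a)+Q(a),
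$$
where $[Q]_d$ is a homogeneous polynomial of degree $d$ in $a$, divisible by $(a_1a_2a_3)^2$.
\end{lemma}

\begin{proof}
Let $S_m=\sum_{b\in\Phi_a}b^{-m}$. Since $s_1=0$,
\begin{equation}\label{eqn:exp}
R_a=\exp\sum_{m\geq2}(-1)^{m-1}S_m\frac{s_m}m .
\end{equation}
In degrees at most $p$, each $s_m/m$ is $p$-integral and the exponential involves fewer than $p$ factors. So we only need $S_m$ modulo $p$.

For even $m$, $S_m$ is half of the corresponding sum over $\bF_p^\times$. It is $0$ for $m<p-1$ and $-1/2$ for $m=p-1$.

For odd $m$, lift the $a_j$ to integers with sum zero. On $\{1,\dots,p-1\}$, the characteristic function of $\Phi_a$ is $2+\sum_j\lfloor ba_j/p\rfloor$. Therefore
$$
S_m\equiv\sum_{j=1}^3\sum_{b=1}^{p-1}b^{-m}\lfloor ba_j/p\rfloor .
$$
Voronoi's congruence \cite[Chapter 15]{IR} says that for $c$ prime to $p$ and even $e$ with $2\leq e\leq p-3$,
$$
c^{e-1}\sum_{b=1}^{p-1}b^{e-1}\lfloor bc/p\rfloor\equiv(c^e-1)\frac{B_e}e .
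$$
Both sides depend only on $c$ modulo $p$, so $c$ may be negative. Taking $e=p-m$ gives
$$
\sum_bb^{-m}\lfloor bc/p\rfloor\equiv(c^m-c)\frac{B_{p-m}}m\qquad(3\leq m\leq p-2).
$$
The same formula holds for $m=p$, where it is Lerch's congruence. To see this, note that the numbers $bc-p\lfloor bc/p\rfloor$ are a permutation of $1,\dots,p-1$, and take their product modulo $p^2$.

Summing over $c=a_1,a_2,a_3$ gives $S_m\equiv B_{p-m}\varphi_m(a)$. Now substitute in (\ref{eqn:exp}). The term $-s_{p-1}/2$ occurs in no product of degree at most $p$.
\end{proof}

\subsection{Four sums}

\begin{lemma}\label{lem:CW}
Let $P$ be a homogeneous polynomial of degree $p-1$ on the plane $a_1+a_2+a_3=0$ over $\bF_p$. Then
$$
\sum_{a\in\cA}P(a)=P(0,1,-1)+P(1,0,-1)+P(1,-1,0).
$$
\end{lemma}

\begin{proof}
The sum of $a_1^ia_2^j$ over $\bF_p^2$ vanishes unless $i$ and $j$ are both positive multiples of $p-1$. So the sum of $P$ over the whole plane is zero. On each line $a_j=0$, the polynomial $P$ is constant on the $p-1$ nonzero points.
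\end{proof}

\begin{proposition}\label{prop:sums}
Modulo $p$, with all sums over $a\in\cA$, we have
\begin{gather}
\frac12\sum_a\frac{a_1}{a_2a_3}\Big[\frac{R_a}{1-a_1\psi}\Big]_p\equiv A_1,\label{eqn:S1}\\
\sum_a\frac{a_1a_2}{a_3}\Big[\frac{R_a}{(1-a_1\psi_1)(1-a_2\psi_2)}\Big]_{p-2}\equiv A_2,\label{eqn:S2}\\
\sum_aa_1a_2a_3\Big[\frac{R_a}{\prod_{j=1}^3(1-a_j\psi_j)}\Big]_{p-4}\equiv0,\label{eqn:S3}\\
\sum_aa_2a_3\Big[\frac{R_a}{1-a_1\psi}\Big]_{p-3}\equiv0,\label{eqn:S4}
\end{gather}
where
\begin{align*}
A_1&=\psi^p-\frac12s_{p-1}\psi+\sum_m\eta_m\psi^{p-m},\\
A_2&=-(\psi_1+\psi_2)^{p-2}+\sum_m\eta_m\sum_{i+j=p-2-m}\psi_1^i(-\psi_2)^j .
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:R}, the summands in (\ref{eqn:S3}) and (\ref{eqn:S4}) are homogeneous polynomials of degree $p-1$ in $a$. The first vanishes on all three lines. The second vanishes when $a_2a_3=0$. It also vanishes when $a_1=0$, since then $G=0$ and $p-3>0$. So Lemma \ref{lem:CW} gives both identities.

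In (\ref{eqn:S2}), the contribution of $G$ is a homogeneous polynomial of degree $p-1$ which vanishes when $a_1a_2=0$. By (\ref{eqn:slope}), its value at $(1,-1,0)$ is the second term of $A_2$. Next consider the contribution of the constant term of $R_a$. For $i+j=p-2$, scale $a$ to the form $(t,1-t,-1)$. The coefficient of $\psi_1^i\psi_2^j$ is then
$$
\sum_{a\in\cA}\frac{a_1^{i+1}a_2^{j+1}}{a_3}=\sum_{t\in\bF_p}t^{i+1}(1-t)^{j+1}=-(-1)^j(j+1)=-\binom{p-2}j .
$$
This is the first term of $A_2$.

In (\ref{eqn:S1}), the contribution of $G$ is again a homogeneous polynomial of degree $p-1$. It vanishes at $(0,1,-1)$. At each of the other two points it takes the value $\sum_m\eta_m\psi^{p-m}$. The remaining terms contribute $\psi^p-\frac12s_{p-1}\psi$ multiplied by
$$
\frac12\sum_{a\in\cA}\frac{a_1^2}{a_2a_3}=-\frac12\sum_{t\neq0,1}\Big(\frac1t+\frac1{1-t}\Big)=1 .\qedhere
$$
\end{proof}

\subsection{The left-hand side of Theorem \ref{thm:cong}}
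Let $v=\vdim Y_g$. In genus $g+h$ the virtual dimension is $v-(p-1)$, and we may assume that $\theta$ has this degree. Apply (\ref{eqn:polar}) in genus $g+h$ with $k=0$. Since $\theta$ comes from a scheme, $\theta_{\Gamma,a}=\theta$.

Since $\beta\neq0$, at least one point is attached. There are four kinds of labels:
$$
\begin{array}{lcc}
\text{roles}&\text{number of labels}&\vdim Y_\Gamma\\ \hline
\text{one attached, two free}&3&v+1\\
\text{two attached, one free}&3&v-1\\
\text{three attached}&1&v-3\\
\text{one attached, two glued}&3&v+3
\end{array}
$$
In the first row $Y_\Gamma=Y_{g,1}$. In the second row $Y_\Gamma$ is the stack $Y'_g$ of maps in $Y_g$ with a chosen node and an ordering of its branches. In the last row $w_\Gamma=-a_2a_3c_5(T)/(1-a_1\psi)$.

By (\ref{eqn:R}), the four rows lead exactly to the four sums of Proposition \ref{prop:sums}. We obtain
\begin{equation}\label{eqn:LHS}
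p\int_{Y_{g+h}}\theta\equiv\int_{Y_{g,1}}\theta A_1+\frac12\int_{Y_g'}\theta A_2 .
\end{equation}

\subsection{The right-hand side of Theorem \ref{thm:cong}}
Let $\pi:Y_{g,1}\to Y_g$ be the universal curve, so that $\psi=c_1(\omega_\pi)$. Let $\Sigma\subset Y_{g,1}$ be the locus of nodes, and let $\iota:Y_g'\to Y_g$ be the natural map. Serre duality and the exact sequence $0\to\Omega_\pi\to\omega_\pi\to\omega_\pi|_\Sigma\to0$ give
$$
T^\vir=R\pi_*f^*T+\big(R\pi_*\omega_\pi^2-\pi_*\cO_\Sigma\big)^\vee .
$$
The dual does not affect $s_{p-1}$, because $p-1$ is even.

We use the Grothendieck-Riemann-Roch formula for the universal curve \cite{Mum,FP,CG}. For a vector bundle $V$ on the curve, and on virtual classes, it reads
$$
\ch(R\pi_*V)=\pi_*\Big(\ch(V)\frac\psi{e^\psi-1}\Big)+\frac12\iota_*\Big(\ch(V)\sum_{e\geq1}\frac{B_{2e}}{(2e)!}\sum_{i+j=2e-2}\psi_1^i(-\psi_2)^j\Big).
$$

First take $V=f^*T$. In both terms of $s_{p-1}(R\pi_*V)$, the class $s_m$ has coefficient
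$$
\frac1p\binom pmB_{p-m}.
$$
The term $m=1$ is absent because $s_1=0$. For odd $m\geq3$, this coefficient times $s_m$ is congruent to $\eta_m$. The only even $m$ that contributes is $m=p-1$, which gives $-\frac12\pi_*(s_{p-1}\psi)$.

Next take $V=\omega_\pi^2$. Its Chern character restricts to $1$ on the nodes, so the boundary term has only odd degrees. With $B_p(x)$ the Bernoulli polynomial, we get
$$
s_{p-1}(R\pi_*\omega_\pi^2)=\frac{B_p(2)}p\,\pi_*\psi^p=\pi_*\psi^p .
$$

Finally, $Y_g'$ is a double cover of $\Sigma$, and the normal bundle of $\iota$ over the stack of prestable curves has Chern class $-\psi_1-\psi_2$. Hence
$$
\ch(\pi_*\cO_\Sigma)=\frac12\iota_*\frac{e^{\psi_1+\psi_2}-1}{\psi_1+\psi_2},\qquad
s_{p-1}(\pi_*\cO_\Sigma)=\frac12\iota_*(\psi_1+\psi_2)^{p-2}.
$$

By Theorem \ref{thm:polar}, integrals of integral classes over $Y_{g,1}$ and $Y_g'$ lie in $\Zp$. So we may reduce the integrands modulo $p$. Adding the three contributions gives
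$$
\int_{Y_g}\theta\cdot s_{p-1}(T^\vir)\equiv\int_{Y_{g,1}}\theta A_1+\frac12\int_{Y_g'}\theta A_2 .
$$
This agrees with (\ref{eqn:LHS}). Thus Theorem \ref{thm:cong} follows from Theorem \ref{thm:polar}.

\begin{rem}
In relative dimension $n$, the dimension count gives the term with three attached points the degree $(n-3)h$ in $a$. The vanishing in Lemma \ref{lem:CW} needs this degree to be less than $2(p-1)$. The largest odd $n$ with this property is $5$.
\end{rem}

\section{Riemann-Roch and localization modulo $p$}\label{sec:RR}

\subsection{The virtual Kawasaki formula}
Let $M=[U/GL_N]$ be a separated Deligne-Mumford stack with a perfect obstruction theory, where $U$ and the coarse space of $M$ are quasi-projective. The stacks $M_{g,k}$ are of this form \cite{GP,AGOT}, and so are stacks finite over them. Let $\rho$ denote the maps to the coarse space of $M$.

Let $I$ be a connected component of the inertia stack. The tautological automorphism splits the absolute virtual tangent bundle of $M$ into a fixed part $T_I$ and a moving part $N_I$. The fixed part defines $[I]^\vir$. For a bundle $V$, let $\tr V$ be the sum of its eigenbundles weighted by their eigenvalues.

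We use the Riemann-Roch theorem for Deligne-Mumford stacks \cite{Kaw,Toe,EG} in its virtual form \cite{Ton,RS}. For $E\in K^0(M)$ it says
$$
\tau\big(\rho_*(E\otimes\cO_M^\vir)\big)=\sum_I\rho_*\Big(\frac{\ch(\tr E)\td(T_I)}{\ch(\tr\lambda_{-1}N_I^\vee)}\cap[I]^\vir\Big),
$$
where $\tau$ is the Riemann-Roch transformation of the coarse space.

Suppose that $M$ maps to $\cP$ and that the zero locus $Y\subset M$ of the constraint is proper. Tensor with the Koszul complex of the section, which is defined on the coarse space, and take Euler characteristics. We find that $\sum_I\chi_I(E)$ is an integer, where
$$
\chi_I(E)=\int_{0_\cE^![I]^\vir}\frac{\ch(\tr E)\td(T_I-\cE)}{\ch(\tr\lambda_{-1}N_I^\vee)} .
$$
Only components that meet the zero locus contribute, and we discard the others.

\subsection{The $p$-primary part}

\begin{lemma}\label{lem:primary}
For $E\in K^0(M)\otimes\Zp$, the sum of $\chi_I(E)$ over the components whose automorphism has order $1,p,p^2,\dots$ lies in $\Zp$.
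\end{lemma}

\begin{proof}
Let $V$ be the rank $N$ bundle given by the presentation of $M$. All automorphism groups act faithfully on it. Let $S$ be the image of $\Zp[\Lambda^1V,\dots,\Lambda^NV]$ in $\prod_IH^*(I;\bC)$ under $\ch\circ\tr$. On each $I$, a generator is an algebraic integer plus a nilpotent. Hence $S$ is finite over $\Zp$.

Let $\phi_I$ be the degree zero part of the projection from $S$ to the factor $I$. The closed sets $V(\ker\phi_I)$ cover $\operatorname{Spec}S$. Suppose that the sets belonging to $I$ and $I'$ have a maximal ideal $\mathfrak m$ in common, and that $I$ has $p$-power order. The ideal $\mathfrak m$ contains $p$, and by looking at $I$ we see that
$$
\sum_j(-1)^j\Lambda^jV\,x^{N-j}=(x-1)^N\pmod{\mathfrak m}.
$$
So the eigenvalues on $V$ over $I'$ are congruent to $1$ modulo a prime above $p$. They are therefore roots of unity of $p$-power order, and $I'$ has $p$-power order too.

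It follows that the components of $p$-power order define an open and closed subset of $\operatorname{Spec}S$. The corresponding idempotent is $1$ on these components and $0$ on the others. Multiply $E$ by a lift of it to $K^0(M)\otimes\Zp$.
\end{proof}

\subsection{Localization}
For a bundle $V$ with $K$-theoretic roots $\xi_j$, let $\gamma_i(V)\in K^0(M)$ be the $i$-th elementary symmetric function of the $y_j=1-\xi_j^{-1}$. We give $\gamma_i$ the weight $i$. Its Chern character is $c_i(V)$ plus terms of higher degree.

\begin{proposition}\label{prop:loc}
Let $\alpha$ be an integral class of degree $\vdim Y$.

\textup{(a)} Suppose that no point of $Y$ has an automorphism of order $p$. Then
$$
\int_Y\alpha\in\Zp,\qquad\int_Y\ch(E)\td(T_M-\cE)\in\Zp
$$
for all $E\in K^0(M)\otimes\Zp$. Here $T_M$ is the absolute virtual tangent bundle.

\textup{(b)} Suppose that no point of $Y$ has an automorphism of order $p^2$. Let $M'$ be a finite \'etale cover of degree $6p$ of the union of the components of order $p$. Suppose that no point of the zero locus $Y'\subset M'$ has an automorphism of order $p$. Then
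$$
p\int_Y\alpha\equiv-\frac16\int_{Y'}\frac{\alpha^\si}{e(N)^\si},
$$
where $\si$ is the tautological automorphism and $N$ is the moving part.
\end{proposition}

\begin{proof}
Let $E_\alpha$ be obtained from $\alpha$ by replacing each $c_i$ by $\gamma_i$. The identity components contribute exactly $\int_Y\alpha$ to $\sum_I\chi_I(E_\alpha)$. So (a) follows from Lemma \ref{lem:primary}.

In the situation of (b), the lemma gives
\begin{equation}\label{eqn:two}
\int_Y\alpha+\frac1{6p}\int_{Y'}\frac{\ch(\tr E_\alpha)}{\ch(\tr\lambda_{-1}N^\vee)}\td(T_{M'}-\cE)\in\Zp .
\end{equation}
Put $\varpi=1-\zeta^{-1}$. For a root $\xi$ on which $\si$ acts by $\zeta^b$, and $y=1-\xi^{-1}$, we have
$$
\tr(1-\xi^{-1})=\varpi\Big(\frac{1-\zeta^{-b}}\varpi+\zeta^{-b}\frac y\varpi\Big).
$$
The two coefficients in the bracket lie in $\bZ[\zeta]$. They reduce to $b$ and $1$ modulo $\varpi$, and the first is a unit if $b\neq0$.

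Let $v'=\vdim Y'=\vdim Y-\rk N$, on a given component. The fraction in (\ref{eqn:two}) is then the Chern character of
$$
\sum_{d\geq0}\varpi^{v'-d}P_d .
$$
Here $P_d$ is a polynomial of weight $d$ in the classes $\gamma_i$ of the eigenbundles, with coefficients in $\Zp[\zeta]$. If we replace $\gamma_i$ by $c_i$ and reduce modulo $\varpi$, then $P_d$ becomes $[\alpha^\si/e(N)^\si]_d$.

The terms with $d>v'$ integrate to zero. By (a) applied to $M'$, the terms with $d<v'$ contribute elements of $\varpi\Zp[\zeta]$. For the same reason, the term $d=v'$ contributes $\int_{Y'}\alpha^\si/e(N)^\si$ modulo $\varpi$. Multiply (\ref{eqn:two}) by $p$, and note that the rational numbers in $\varpi\Zp[\zeta]$ are those in $p\Zp$.
\end{proof}

\section{Proof of (\ref{eqn:polar})}\label{sec:polar}

We return to the setting of Theorem \ref{thm:polar}.

\subsection{Automorphisms of order $p$}
For a map $f:C\to X$ in $Y_{g,k}$, let $\delta$ be the sum of the arithmetic genera of the maximal connected contracted subcurves. If $\beta\neq0$, replace each of these subcurves by a rational curve with the same attaching points, forget the marked points, and stabilize. The result is a point of $Y_{g-\delta}$. So, for any $\beta$,
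\begin{equation}\label{eqn:delta}
\delta\leq g-g_0\leq p-2 .
\end{equation}

\begin{lemma}\label{lem:aut}
Let $P$ be a nontrivial $p$-group of automorphisms of a map in $Y_{g,k}$. Then $P$ has order $p$ and acts trivially on all components but one. That component is contracted. For any generator of $P$ and any ordering of its fixed points on the normalization of that component, these data are isomorphic to $(L_a,\si,o_1,o_2,o_3)$ for a unique $a\in\cA$. The special points of the component are among the $o_j$.
\end{lemma}

\begin{proof}
Since $p$ is good, the fiber of $f$ over a general point of an image component has fewer than $p$ points. So $P$ is the identity on every component which is not contracted. It therefore preserves each maximal connected contracted subcurve $A$, and fixes the marked and attaching points of $A$. There is at least one such point, and with these points $A$ is a stable curve.

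We claim that $P$ acts trivially on the dual graph of $A$. Suppose not, and let $A_1,\dots,A_c$ be the connected components of the fixed subgraph, where $c\geq1$. Then
$$
g(A)-1=\sum_{i=1}^c(g(A_i)-1)+\mu,\qquad\mu=\sum_{v\text{ moved}}(g_v-1)+\#\{\text{moved edges}\}.
$$
The integer $\mu$ is divisible by $p$. Every moved vertex carries no marked or attaching point, so it satisfies $g_v-1+\frac12\mathrm{val}(v)>0$. Every $A_i$ carries at least $p$ moved half-edges. Hence $\mu\geq pc/2$.

For $c=1$ this gives $g(A)\geq p$. For $c\geq2$ it gives $g(A)\geq p-1$. Both contradict (\ref{eqn:delta}), and the claim follows.

So $P$ acts on the normalization $L$ of each component and fixes its special points. Its image in $\mathrm{Aut}(L)$ is cyclic, since it acts faithfully on a tangent line. Suppose that the image contains an element of order $p$, with $e$ fixed points and quotient of genus $g'$. We have $e\geq2$, because $e\geq1$ and the local monodromies add up to zero. The Riemann-Hurwitz formula gives
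$$
g(L)=pg'+(e-2)h .
$$
By (\ref{eqn:delta}), $g'=0$ and $e\leq3$. Stability excludes $e=2$. Thus $L$ is a cyclic cover of $\bP^1$ with three branch points, and its local monodromies determine $a$.

The image of $P$, modulo its subgroup of order $p$, acts faithfully on this $\bP^1$ and preserves three points. Since $p\geq5$, it is trivial. Finally, there is only one such component $L$, because $2h>p-2$.
\end{proof}

If $g<g_0+h$, then $\delta<h$ and there are no automorphisms of order $p$. Proposition \ref{prop:loc}(a) then gives the first assertion of Theorem \ref{thm:polar}.

\subsection{Contribution from each admissible label}
We let $\si$ act on functions by $\phi\mapsto\phi\circ\si^{-1}$, which is compatible with its action on tangent vectors. Write $[b]$ for the character $\zeta^b$. The order of $v$ at $o_j$ is congruent to $a_j$ modulo $p$, so
$$
T_{o_j}L_a=[1/a_j].
$$

The push-forward of $\cO_{L_a}$ to $\bP^1$ is a sum of line bundles, one for each character. For $b\neq0$, the sections of character $[b]$ are of the form $v^{-b}\phi(x)$, and their order at $o_j$ is congruent to $-ba_j$. So this line bundle has degree $-\sum_j\{-ba_j/p\}$. The degree is $-2$ if $b\in\Phi_a$ and $-1$ otherwise. Moreover, $T_{L_a}(-o_1-o_2-o_3)$ is the pull-back of $\cO_{\bP^1}(-1)$. It follows that
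\begin{equation}\label{eqn:H1}
\begin{split}
H^1(L_a,\cO)&=\sum_{b\in\Phi_a}[b],\\
H^1(L_a,T_{L_a}(-o_1-o_2-o_3))&=\sum_{b\neq0}[b]+\sum_{b\in\Phi_a}[b].
\end{split}
\end{equation}

Fix $a$ and $\Gamma$. As in \cite{GP}, normalize the nodes on $L_a$ to decompose the tangent-obstruction complex. The moving terms, and their factors in $1/e(N)^\si$, are as follows.
\begin{itemize}
\item The obstruction space $H^1(L_a,\cO)\otimes T$ gives $\prod_i\Lambda_a(t_i)$.
\item The deformations of $L_a$ with its special points form the second space in (\ref{eqn:H1}), minus $T_{o_j}L_a$ for each free point. Since $(p-1)!\equiv-1$, they give $-D_a^{-1}\prod_{j\ \mathrm{free}}a_j^{-1}$.
\item Smoothing the node at an attached point gives $(a_j^{-1}-\psi_j)^{-1}$.
\item Smoothing the node formed by two glued points gives $(a_i^{-1}+a_j^{-1})^{-1}$. This weight is nonzero, because the third entry of $a$ is nonzero.
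\end{itemize}
The fixed terms form the obstruction theory of $M_\Gamma$, with one more obstruction bundle $T$ when two points are glued. Thus the contribution of $(a,\Gamma)$ to the integral of $\alpha^\si/e(N)^\si$ is
\begin{equation}\label{eqn:contribution}
-\int_{Y_\Gamma}\alpha_{\Gamma,a}\,\frac{\Lambda_a(t_1)\cdots\Lambda_a(t_n)}{D_a}\,w_\Gamma(a).
\end{equation}

\subsection{Sum over admissible labels}
All deformations of $L_a$ and of its nodes are moving. So the deformations of a pair $(f,\si)$ as in Lemma \ref{lem:aut} are those of the rest of the curve.

Given such a pair, there are $6$ orderings of the three fixed points. For each ordering there are $p$ isomorphisms with the model $(L_a,\si,o_1,o_2,o_3)$. Hence
$$
M'=\coprod_{a\in\cA}\coprod_\Gamma M_\Gamma
$$
is a finite \'etale cover of degree $6p$ of the components of order $p$, once those which miss the zero locus are discarded.

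An automorphism of order $p$ of a point of $Y_\Gamma$ would generate, together with $\si$, a group of order $p^2$. Lemma \ref{lem:aut} excludes this. By Proposition \ref{prop:loc}(a), integrals of integral classes over $Y_\Gamma$ lie in $\Zp$. Proposition \ref{prop:loc}(b) and (\ref{eqn:contribution}) now give (\ref{eqn:polar}). This proves Theorem \ref{thm:polar}, and with it Theorem \ref{thm:cong}.

\subsection{Hodge integrals}
Take $X$ and $B$ to be a point, and $g=h$. Then no points are glued and the rest of the curve is rational. By (\ref{eqn:H1}), $\Lambda_h^\vee(u)$ becomes $\Lambda_a(u)$.

Let $I_j$ be the set of marked points at $o_j$ or on the rational curve attached there. If $I_j$ is empty, the factor from $o_j$ is $1/a_j$. If $I_j=\{i\}$, then $\psi_i$ becomes $-1/a_j$ and the factor is $a_j/(a_j+z_i)$. Otherwise the factor is
$$
\int_{\Mbar_{0,|I_j|+1}}\frac{a_j}{(1-a_j\psi)\prod_{i\in I_j}(1-z_i\psi_i)}=a_j\Big(a_j+\sum_{i\in I_j}z_i\Big)^{|I_j|-2}.
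$$
The last expression covers all three cases, and (\ref{eqn:hodgepolar}) follows.

\begin{ex}
For $p=5$, the $12$ elements of $\cA$ are obtained from $(1,1,3)$ by scaling and permuting, and they contribute equally. For this triple, $\Phi_a=\{1,2\}$ and $D_a=2$, and the inverses of the $a_j$ are $1,1,2$. The coefficient of $z_1^2z_2^3$ in (\ref{eqn:hodgepolar}) gives
$$
5\int_{\Mbar_{2,2}}\psi_1^2\psi_2^3\equiv\frac{12}6\cdot\frac12\cdot(-2)(4+8+2)\equiv2\pmod5 .
$$
This agrees with the known value $29/5760$ of the integral.
\end{ex}

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}

\subsection{The Todd class}

\begin{lemma}\label{lem:todd}
Let $y=1-e^{-x}$. There is a polynomial $U\in1+y\Zp[y]$ such that
$$
\frac xy\,U(y)=1+\frac{x^{p-1}}p\pmod{x^{2p-2}}.
$$
\end{lemma}

\begin{proof}
Modulo $y^{2p}$ we can write $x=l(y)+y^p/p$, with $l\in y+y^2\Zp[y]$. Modulo $y^{2p-1}$ we then have
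$$
x-\frac{x^p}p=l+\frac{y^p-l^p}p .
$$
The right side is $p$-integral to this order, because $l^p=y^p$ modulo $(p,y^{2p})$. Take for $U$ the truncation of $y/(x-x^p/p)$.
\end{proof}

\begin{proposition}\label{prop:K}
In the setting of Theorem \ref{thm:cong}, let $E$ be a $\Zp$-linear combination of monomials in the classes $\gamma_i$ of vector bundles on $\cP$. Suppose that all of them have weight at least $\vdim Y_{g_0}-(2p-3)$. Then
$$
\sum_g\int_{Y_g}\ch(E)\td(T_B-\cE)\in\Zp .
$$
\end{proposition}

\begin{proof}
Let $\theta$ be the integrand and let $e=\vdim Y_{g_0}-(2p-3)$. The class $\theta$ has no terms of degree less than $e$. Its terms of degree at most $e+p-2$ are integral, since $y/x$ and $x/y$ have $p$-integral coefficients up to $x^{p-2}$.

The virtual dimension drops by $2$ with each genus. So the terms with $g\geq g_0+2h$ vanish. For $g_0\leq g<g_0+h$, the integral over $Y_{g+h}$ involves only an integral term of $\theta$. Theorem \ref{thm:cong} therefore gives
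\begin{equation}\label{eqn:upper}
\int_{Y_{g+h}}\theta-\frac1p\int_{Y_g}\theta\cdot s_{p-1}(T^\vir)\in\Zp .
\end{equation}

For the same $g$, the stack $Y_g$ has no automorphisms of order $p$. Let $U(T^\vir)$ be the multiplicative $K$-class defined by $U$, truncated in large weight. Apply Proposition \ref{prop:loc}(a) to $E\otimes U(T^\vir)$. Only terms of degree at most $2p-3$ in $\td(T^\vir)\ch U(T^\vir)$ matter, so Lemma \ref{lem:todd} gives
\begin{equation}\label{eqn:lower}
\int_{Y_g}\theta\cdot\Big(1+\frac{s_{p-1}(T^\vir)}p\Big)\in\Zp .
\end{equation}
Add (\ref{eqn:upper}) and (\ref{eqn:lower}), and sum over $g_0\leq g<g_0+h$.
\end{proof}

\subsection{Invariant cycles}
Let $Z$, $\bT$ and $\beta$ be as in the introduction, and embed $Z$ equivariantly in a projective space. Chow forms lie in $\bP(V)$ for a representation $V=\bigoplus_wV_w$ of $\bT$. The subspace $\bP(V_w)$ is the zero locus of the tautological section of
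$$
\cE_w=\bigoplus_{w'\neq w}V_{w'}\otimes\cO(1).
$$
Let $Y_g^w\subset\Mbar_g(Z,\beta)$ be the zero locus of this section.

We check that $Y_g^w$ is proper. Every connected invariant effective cycle of class $\beta$ is the image of a fixed stable map of bounded genus. Indeed, take as many copies of the normalization of each component as its multiplicity. Join them along a tree at points which map to $Z^\bT$, inserting contracted rational curves where needed.

These cycles therefore form a finite union of images of proper stacks, so they form a closed subset of $\bP(V)$. The support of $Y_g^w$ is the preimage of its intersection with $\bP(V_w)$ in the space of stable maps to projective space. Hence $Y_g^w$ is proper. It is empty for $g<g_0$, since otherwise it would have a fixed point.

\subsection{The denominator}
Put $\nu_w=q^w-\cO(-1)$ and
$$
K_w=\prod_{w'\neq w}\nu_{w'}^{\dim V_{w'}} .
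$$
Then $K_w$ is $\lambda_{-1}\cE_w^\vee$ times a character.

Regard the $\nu_w$ as independent variables over $\bZ$. A prime ideal containing all the $K_w$ contains two of the variables. So some power of $\prod_{w\neq w'}(\nu_w-\nu_{w'})$ lies in the homogeneous ideal generated by the $K_w$. Now $\nu_w-\nu_{w'}=q^w-q^{w'}$. After multiplying by a character, we obtain
$$
\Delta=\prod_{i=1}^\ell(1-q^{w_i})=\sum_wE_w\cdot\lambda_{-1}\cE_w^\vee ,
$$
where $E_w$ is a character times a homogeneous integer polynomial of degree $\ell-\rk\cE_w$ in the variables $\nu$.

Each $\nu_w$ is a difference of two classes $\gamma_1$, and each character has the form $1-\gamma_1$. So $E_w$ is a combination of monomials of weight at least $\ell-\rk\cE_w$.

We have $\ch\lambda_{-1}\cE_w^\vee=e(\cE_w)\td(\cE_w)^{-1}$. The localization formula therefore gives
\begin{equation}\label{eqn:clear}
\Delta F_\beta=\sum_w\sum_g\int_{Y_g^w}\ch(E_w)\td(\cE_w)^{-1}.
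\end{equation}
The integrals on the right are equivariant integrals over proper stacks. Thus $\Delta F_\beta$ is a power series. Its order is at least $\ell+2g_0-2$ by homogeneity.

If the spaces $\Mbar_g(Z,\beta)$ are proper, we use instead the single constraint $\cE=0$, with $\Delta=E=1$. In this case every image cycle specializes to an invariant one. So all multiplicities are again at most $m(\beta)$, and the spaces are empty for $g<g_0$.

\subsection{The coefficients}
Write
$$
\Delta F_\beta=\sum_{\mathbf k}C_{\mathbf k}\prod_{i=1}^r(1-q_i^{-1})^{k_i}.
$$
For $\mathbf N=(N_1,\dots,N_r)$, let $B=\prod_i\bP^{N_i}$. Let $X\to B$ be the bundle with fiber $Z$ associated with the principal $\bT$-bundle for which $q_i$ becomes $\cO_{\bP^{N_i}}(1)$. The invariant volume form shows that $c_1(T_{X/B})=0$. Each $\cE_w$ gives a constraint for this family, and every $p>m(\beta)$ is good for it.

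Restrict (\ref{eqn:clear}) to $B$, multiply by $\td(T_B)$, and integrate. The class $(1-q_i^{-1})^{k}$ is that of a linear subspace of $\bP^{N_i}$, so it has Euler characteristic $1$ for $k\leq N_i$ and vanishes for $k>N_i$. The left side therefore becomes
$$
\sum_{k_1\leq N_1,\dots,k_r\leq N_r}C_{\mathbf k}.
$$
By Proposition \ref{prop:K}, the right side lies in $\Zp$ provided that
$$
\ell-\rk\cE_w\geq\big(|\mathbf N|+2-2g_0-\rk\cE_w\big)-(2p-3).
$$
This is the condition $|\mathbf N|<(\ell+2g_0-2)+2(p-1)$.

By induction on $|\mathbf N|$, we get $C_{\mathbf N}\in\Zp$ in this range. The change of variables from $1-q_i^{-1}$ to $q_i-1$ has integer coefficients and preserves orders. Theorem \ref{thm:int} follows.

\end{document}
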